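\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tot}{\operatorname{tot}}

\begin{document}

\title{Every joint measurability structure is realized by qubit measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Every joint measurability structure is realized on a qubit}
\institute{}
\maketitle

\begin{abstract}
The joint measurability structure of a finite family of measurements is the
list of its compatible subfamilies. We prove that every abstract joint
measurability structure is realized on a single qubit, as conjectured in
[Andrejic N and Kunjwal R 2020 Phys.\ Rev.\ Research \textbf{2}, 043147].
The realization can be chosen so that it violates no Bell inequality, which
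gives in particular a Bell local pair of incompatible measurements.
More generally, a finite-dimensional compact convex set realizes every
structure if and only if it is not a polytope, and an arbitrary compact
convex set does so whenever incompatibility in the bidual survives at every
positive detection efficiency.
\end{abstract}

\section{Introduction and main results} \label{sec:intro}
Let $E$ be a real ordered linear space with positive cone $E_+$ and a
distinguished element $e\in E_+$. The main example is the space $A(K)$ of
continuous affine functions on a non-empty compact convex subset $K$ of a
locally convex Hausdorff space, with $e$ the constant $1$.
For the \textit{qubit}, $K$ is the set of density matrices on $\C^2$, so that
$E$ consists of the Hermitian $2\times2$ matrices and $e$ is the identity.

By a \textit{measurement} we mean a finite family $(a_x)_{x\in X}$ in $E_+$
with sum $e$; the elements of $X$ are its outcomes. Finitely many
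measurements $M_i=(a_{i,x})_{x\in X_i}$ $(i\in S)$ are \textit{compatible}
if they have a joint measurement, that is, a measurement $(h_\alpha)$
indexed by $\alpha\in\prod_{i\in S}X_i$ with
\[
 a_{i,x}=\sum_{\alpha\colon\alpha_i=x}h_\alpha \qquad (i\in S,\ x\in X_i).
\]
A \textit{joint measurability structure}, or simply a \textit{structure}, on
a non-empty finite set $V$ is a collection $\Delta$ of subsets of $V$ that
contains the singletons and is closed under taking subsets. A family
$(M_i)_{i\in V}$ \textit{realizes} $\Delta$ if, for every non-empty
$S\subset V$, the subfamily $(M_i)_{i\in S}$ is compatible exactly when
$S\in\Delta$. If the $M_i$ can be taken in $A(K)$, we say that $K$ realizes
$\Delta$.

The simplest non-trivial structure is an incompatible pair.
Pl\'avala~\cite{Plavala} in finite dimensions and Kuramochi~\cite{Kuramochi}
in general showed that it occurs precisely when $K$ is not a Choquet simplex.
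Kunjwal, Heunen and Fritz~\cite{KHF} realized every structure in quantum
theory, but on Hilbert spaces whose dimension grows with the structure.
Andrejic and Kunjwal~\cite{AK} realized on a qubit all cycles, all structures
on four points, and the structures formed by all proper subsets of $V$
(Specker scenarios). They conjectured that a qubit realizes every structure.
Later work has supplied compatibility criteria for classes of $2$-outcome
qubit measurements~\cite{GU,Yoshino}, but to our knowledge the conjecture has
remained open. Our first theorem proves it, in a stronger form.

\begin{theorem} \label{thm:qubit}
Let $\Delta$ be a structure with $N$ maximal sets.
\begin{enumerate}[(i)]
\item $\Delta$ is realized by qubit measurements with at most $N$ outcomes
each.
\item $\Delta$ is realized by a Bell local family of qubit measurements with
at most $2N-1$ outcomes each.
\end{enumerate}
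In both cases all matrices can be taken real.
\end{theorem}
A family of qubit measurements $(a_{i,x})_x$ is called \textit{Bell local}
if the following holds. For every Hilbert space $\mathcal H$, every density
operator $\rho$ on $\C^2\otimes\mathcal H$ and every finite family of
measurements $(B_{y,b})_b$ on $\mathcal H$, there are probability
distributions such that
\begin{equation} \label{eq:lhv}
 \Tr[\rho\,(a_{i,x}\otimes B_{y,b})]
 =\sum_\alpha p(\alpha)\,p(x|i,\alpha)\,p(b|y,\alpha).
\end{equation}
Every structure with an incompatible set has some quantum realization that
violates a Bell inequality~\cite{YAK}. Part~(ii) says that no structure
forces such a violation.

Two propositions address the number of outcomes. On $n$ points we have
$N\leq 2^n$, and exponential growth cannot be avoided in any fixed dimension.

\begin{proposition} \label{prop:lower}
There is an absolute constant $c>0$ with the following property. If
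$n\geq4$ and every structure on $n$ points is realized by quantum
measurements on $\C^d$ with at most $k$ outcomes, then
$kd^2\geq c\,2^{n/4}n^{-5/4}$.
\end{proposition}

For an incompatible pair, Theorem~\ref{thm:qubit}(ii) gives two Bell local
$3$-outcome measurements. By contrast, Wolf, Perez-Garcia and
Fernandez~\cite{WPF} proved that two incompatible $2$-outcome quantum
measurements are never Bell local. The earlier Bell local incompatible
families known to us~\cite{BV,HQB} have at least three members. A variant of
our argument covers the smallest case that \cite{WPF} does not exclude.

\begin{proposition} \label{prop:23}
There is an incompatible Bell local pair consisting of a $2$-outcome and a
$3$-outcome qubit measurement.
\end{proposition}

We now turn to general $K$. For $0<\eta\leq1$, we call measurements
$(a_{i,x})_x$ \textit{incompatible at efficiency $\eta$} if the lossy
measurements $((\eta a_{i,x})_x,(1-\eta)e)$ are not compatible.
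Our second theorem needs no assumption on the dimension.

\begin{theorem} \label{thm:general}
Let $K$ be a compact convex set and let $N\geq2$. Suppose that some finite
family of measurements in the bidual $A(K)^{**}$ is incompatible there at
efficiency $1/(N-1)$. Then $K$ realizes every structure with at most $N$
maximal sets.
\end{theorem}
The conclusion cannot be extended to $N+1$ maximal sets
(Remark~\ref{rem:cube}). In finite dimensions we obtain a complete
characterization.

\begin{theorem} \label{thm:finite}
For a finite-dimensional compact convex set $K$, the following are
equivalent.
\begin{enumerate}[(i)]
\item $K$ is not a polytope.
\item For every $\eta\in(0,1]$, some finite family of measurements in $A(K)$
is incompatible at efficiency $\eta$.
\item $K$ realizes every structure.
\item $A(K)$ contains arbitrarily large incompatible families of
measurements whose proper subfamilies are all compatible.
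\end{enumerate}
\end{theorem}
For infinite-dimensional $K$ we prove only the sufficient condition of
Theorem~\ref{thm:general}.

The method comes from Kuramochi's proof~\cite{Kuramochi}. He calls two
positive elements orthogonal if they have no non-zero common positive lower
bound, observes that compatibility then forces their sum to lie below $e$,
and produces orthogonal elements by Zorn's lemma in the bidual. We use this
mechanism for many elements at once. It turns compatibility into a single
inequality between sums, and any structure can be encoded in that inequality.

Section~\ref{sec:prel} collects the tools and Section~\ref{sec:proof}
contains the proofs. Lemmas~\ref{lem:maximal} and \ref{lem:dense} are needed
only for Theorems~\ref{thm:general} and \ref{thm:finite}.

\section{Preliminary} \label{sec:prel}
A \textit{positive family} is a finite, possibly empty, family $Y=(y_j)$ in
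$E_+$, and $\tot Y$ denotes its sum. If $\tot Y\leq e$, adjoining $e-\tot Y$
gives a measurement $\widehat Y$. A positive family $G=(g_t)$
\textit{covers} $Y$ if there are pairwise disjoint index sets $I_j$ with
$y_j=\sum_{t\in I_j}g_t$ for all $j$.

\begin{lemma} \label{lem:cover}
Let $Z_i$ $(i\in S)$ be finitely many positive families with
$\tot Z_i\leq e$. The measurements $\widehat Z_i$ are compatible if and only
if some positive family $G$ with $\tot G\leq e$ covers every $Z_i$.
\end{lemma}
\begin{proof}
A joint measurement covers every $Z_i$. Conversely, the covering of $Z_i$
defines a map $\varphi_i$ from the outcomes of $\widehat G=(g_t)$ to those of
$\widehat Z_i$, which sends all unused indices to the adjoined outcome. Let
$h_\alpha$ be the sum of the $g_t$ with $\varphi_i(t)=\alpha_i$ for all $i$.
Then $(h_\alpha)$ is a joint measurement.
\qed \end{proof}

Following Fine~\cite{Fine}, we treat Bell locality as a compatibility
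problem. Fix $\rho$ and $(B_{y,b})$ as in \eqref{eq:lhv}. Let $W$ be the
space of real arrays $w=(w(b,y))$ for which $\sum_b w(b,y)$ does not depend
on $y$, ordered entrywise. For a Hermitian $2\times2$ matrix $a$ put
\begin{equation} \label{eq:Lambda}
 \Lambda(a)(b,y):=\Tr[\rho\,(a\otimes B_{y,b})],\qquad
 \omega(a):=\sum_b\Lambda(a)(b,y).
\end{equation}
Then $\Lambda$ is a positive linear map into $W$, and $\omega$ is the reduced
state of the qubit. The distinguished element of $W$ is $u:=\Lambda(e)$.

\begin{lemma} \label{lem:bell}
If the measurements $(\Lambda(a_{i,x}))_x$ are compatible in $(W,u)$, then a
representation \eqref{eq:lhv} exists.
\end{lemma}
\begin{proof}
Take a joint measurement $(h_\alpha)$ and discard its zero members. Put
$p(\alpha):=\sum_bh_\alpha(b,y)$ and
$p(b|y,\alpha):=h_\alpha(b,y)/p(\alpha)$, and let $p(\cdot|i,\alpha)$ be the
point mass at $\alpha_i$.
\qed \end{proof}

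For the rest of this section let $E=A(K)$. We use the following standard
facts~\cite{Alfsen}. The cone $E^*_+$ of positive functionals spans $E^*$,
and every positive linear functional on $E^*$ is bounded. These functionals
form the cone $E^{**}_+$. By the bipolar theorem, $E_+$ is weak$*$ dense in
$E^{**}_+$.

We shall need Choquet's conical measures~\cite{Choquet}. Let $\cS$ be the
convex cone of functions on $E^{**}_+$ of the form
$\max(\psi_1,\dots,\psi_m)$ with $\psi_j\in E^*$. Then $H:=\cS-\cS$ is a
vector lattice of weak$*$ continuous, positively homogeneous functions.
A \textit{conical measure} is a positive linear functional on $H$. The set
$\cM$ of conical measures carries the topology of pointwise convergence
on~$H$. By the Riesz--Kantorovich theorem, $\cM-\cM$ is a Dedekind complete
vector lattice (\cite{AB}, Chapter~1).

The \textit{resultant} $r(\mu)\in E^{**}_+$ of $\mu\in\cM$ is its restriction
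to $E^*$. Every $h\in H$ satisfies $|h|\leq\psi$ for some $\psi\in E^*_+$, so
Tychonoff's theorem shows that $\{\mu\in\cM \mid r(\mu)\leq a\}$ is compact
for each $a\in E^{**}_+$. A positive family $Y=(y_j)$ defines the conical
measure $\delta_Y(h):=\sum_jh(y_j)$, whose resultant is $\tot Y$. Since the
functions in $\cS$ are sublinear,
\begin{equation} \label{eq:monotone}
 G\text{ covers }Y\ \Longrightarrow\
 \delta_Y(s)\leq\delta_G(s)\qquad(0\leq s\in\cS).
\end{equation}

Write $\mu\prec\nu$ if $\mu(s)\leq\nu(s)$ for all $s\in\cS$. This is a
partial order on $\cM$, and comparable elements have the same resultant. The
word \textit{maximal} refers to this order, whereas $\leq$ and $\vee$ refer
to the lattice order. The next lemma belongs to classical Choquet theory; we
prove it in the form required here.

\begin{lemma} \label{lem:maximal}
\begin{enumerate}[(i)]
\item Every $a\in E^{**}_+$ is the resultant of a maximal conical measure.
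\item If $\mu$ is maximal, $\nu\in\cM$, and $\mu(s)\leq\nu(s)$ whenever
$0\leq s\in\cS$, then $\mu\leq\nu$.
\item Finite sums of maximal conical measures are maximal. If $\mu$ is
maximal and $0\leq\lambda\leq\mu$, then $\lambda$ is maximal.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $r^{-1}(a)$ is compact and contains $\delta_{(a)}$. The sets
$\{\nu\mid\mu\prec\nu\}$ are closed, so every chain in $r^{-1}(a)$ has an
upper bound, and Zorn's lemma applies.

(ii) The functional $p(h):=\nu(h^+)$ is sublinear on $H$, and
$\mu(s)\leq\mu(s^+)\leq p(s)$ for $s\in\cS$. Hence
\[
 q(h):=\inf_{s\in\cS}\,[\,p(h+s)-\mu(s)\,]\geq-p(-h)
\]
is finite and sublinear. By the Hahn--Banach theorem there is a linear
functional $\nu'\leq q$. From $q\leq p$ we get $0\leq\nu'\leq\nu$, and from
$q(-s)\leq-\mu(s)$ we get $\mu\prec\nu'$. Thus $\mu=\nu'\leq\nu$.

(iii) Let $\mu_1,\mu_2$ be maximal and $\mu_1+\mu_2\prec\nu$. By (ii),
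$\nu-\mu_1\in\cM$. As $\mu_2\prec\nu-\mu_1$, we obtain $\nu=\mu_1+\mu_2$.
For the last claim, $\lambda\prec\lambda'$ implies
$\mu\prec\mu-\lambda+\lambda'$, and so $\lambda'=\lambda$.
\qed \end{proof}

The following density lemma lets us return from the bidual to $E$.

\begin{lemma} \label{lem:dense}
Let $\lambda_1,\dots,\lambda_L\in\cM$ satisfy
$\sum_{k\neq l}r(\lambda_k)\leq e$ for every $l$. Then $(\lambda_k)_{k=1}^L$
lies in the closure of the set of tuples $(\delta_{Y_k})_{k=1}^L$, where the
$Y_k$ are positive families in $E$ such that
\begin{equation} \label{eq:proper}
 \sum_{k\neq l}\tot Y_k\leq e\qquad(1\leq l\leq L).
\end{equation}
\end{lemma}
\begin{proof}
This set of tuples is convex, as one sees by scaling and concatenating
families, and it contains $0$. Take $h_1,\dots,h_L\in H$ and $t\geq0$ such
that $\sum_k\delta_{Y_k}(h_k)\leq t$ whenever \eqref{eq:proper} holds. By the
separation theorem it suffices to show that $\sum_k\lambda_k(h_k)\leq t$.

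As the $Y_k$ range over all positive families in $E$, the points
\[
 \Bigl(\sum_k\delta_{Y_k}(h_k),\
 \Bigl(\sum_{k\neq l}\tot Y_k\Bigr)_{l=1}^L\Bigr)
\]
form a convex cone in $\R\times E^L$. This cone does not meet the open convex
set
\[
 U:=\{(\tau,(b_l)_l)\mid \tau>t,\
 e-b_l\in\operatorname{int}E_+\text{ for all }l\}.
\]
Hence some continuous functional $\beta\tau-\sum_l\psi_l(b_l)$ is
non-positive on the cone and strictly positive on $U$. Since $(t+1,0)\in U$,
we may take $\beta=1$. Positivity on $U$ gives $\psi_l\in E^*_+$ and
$\sum_l\psi_l(e)\leq t$. Taking one $Y_k$ to be a singleton and the others
empty gives $h_k\leq\sum_{l\neq k}\psi_l$ on $E_+$, and therefore on
$E^{**}_+$ by weak$*$ density. Consequently
\[
 \sum_k\lambda_k(h_k)\leq\sum_l\sum_{k\neq l}\lambda_k(\psi_l)
 \leq\sum_l\psi_l(e)\leq t,
\]
as required.
\qed \end{proof}

\section{Proofs of the main results} \label{sec:proof}
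We first reduce the realization problem to one configuration of positive
families. We then construct this configuration explicitly on the qubit, and
by a maximality argument on a general $K$.

\begin{definition}
Positive families $Y_1,\dots,Y_L$ $(L\geq2)$ form a \textit{critical tuple}
if they satisfy \eqref{eq:proper} and no positive family $G$ with
$\tot G\leq e$ covers all of them.
\end{definition}

\begin{lemma} \label{lem:realize}
Let $(Y_k)_{k=1}^L$ be a critical tuple, and let $F_1,\dots,F_L$ list the
maximal sets of a structure $\Delta$ on $V$, with repetitions allowed. For
$i\in V$ let $Z_i$ be the concatenation of those $Y_k$ for which
$i\notin F_k$. Then $\tot Z_i\leq e$, and $(\widehat Z_i)_{i\in V}$ realizes
$\Delta$.
\end{lemma}
\begin{proof}
Each $i$ belongs to some $F_l$. Thus $Z_i$ is made of at most $L-1$ of the
$Y_k$, and $\tot Z_i\leq e$ by \eqref{eq:proper}.

If $S\in\Delta$, choose $l$ with $S\subset F_l$. The concatenation of the
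$Y_k$ with $k\neq l$ has sum at most $e$ and covers every $Z_i$ with
$i\in S$. If $S\notin\Delta$, then for each $k$ some $i\in S$ lies outside
$F_k$. A family covering every $Z_i$ with $i\in S$ therefore covers every
$Y_k$, so its sum is not below $e$. In both cases Lemma~\ref{lem:cover} gives
the claim.
\qed \end{proof}

As in \cite{Kuramochi}, elements $a,b\in E_+$ are \textit{orthogonal} if the
only $c\in E_+$ with $c\leq a$ and $c\leq b$ is $c=0$. Elements of distinct
extreme rays of $E_+$ are orthogonal. In particular, positive multiples of
any two distinct rank-one projections are orthogonal in this sense, however
close the projections are. The next lemma extends the argument of
\cite[Lemma~6]{Kuramochi} to many families. For lossy rank-one quantum
measurements, related incompatibility bounds appear in \cite{SC,BV}.

\begin{lemma} \label{lem:ortho}
Let $Y_1,\dots,Y_L$ be positive families such that, for $k\neq l$, every
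member of $Y_k$ is orthogonal to every member of $Y_l$. If $G$ covers all of
them, then $\tot G\geq\sum_k\tot Y_k$. In particular, the tuple is critical
if \eqref{eq:proper} holds and $\sum_k\tot Y_k\not\leq e$.
\end{lemma}
\begin{proof}
A member of $G$ that is used in the coverings of both $Y_k$ and $Y_l$ lies
below two orthogonal elements, so it vanishes. Hence each non-zero member of
$G$ is used at most once in all the coverings together.
\qed \end{proof}

\noindent
\textit{Proof of Theorem~\ref{thm:qubit}.}
If $N=1$, take every measurement to be $(e)$. Let $N\geq2$, and let
$P(\theta)$ be the projection onto $(\cos\theta,\sin\theta)$. Note that
$\|P(\theta)-P(\theta')\|\leq|\theta-\theta'|$.

(i) Choose distinct $\theta_1,\dots,\theta_N\in[0,\pi/2)$ with
$\cos^2\theta_k>1-1/N$, and let $Y_k$ consist of the single element
$P(\theta_k)/(N-1)$. Any $N-1$ of these elements have sum at most $e$, while
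the upper left entry of the full sum exceeds $1$. Lemmas~\ref{lem:ortho} and
\ref{lem:realize} give a realization with at most $(N-1)+1$ outcomes.

(ii) Put $\phi_1:=0$, $\phi_2:=\pi/3$, $P_j:=P(\phi_j)$ and $Q:=P_1+P_2$. The
eigenvalues of $Q$ are $1/2$ and $3/2$. The positive matrix $NQ-P_j$ has
trace $2N-1$ and determinant $3N(N-1)/4$, so
\begin{equation} \label{eq:gap}
 \|NQ-P_j\|=\frac{2N-1+\sqrt{N^2-N+1}}{2}\leq\frac{3N-1}{2}\qquad(j=1,2).
\end{equation}
For $j=1,2$ and $1\leq k\leq N$ define
\begin{gather*}
 \varepsilon:=\frac1{8N+20},\qquad \gamma:=\frac4{6N-1},\\
 P_{j,k}:=P(\phi_j+k\varepsilon/N),\qquad
 Y_k:=(\gamma P_{1,k},\gamma P_{2,k}).
\end{gather*}
The $2N$ projections $P_{j,k}$ are distinct, and
$\|P_{j,k}-P_j\|\leq\varepsilon$. Since $\|\tot Y_k\|=3\gamma/2$,
condition~\eqref{eq:proper} holds. The sum $T:=\sum_{j,k}P_{j,k}$ satisfies
$\|T-NQ\|\leq2N\varepsilon<1/4$, whence $\|T\|>3N/2-1/4=1/\gamma$. By
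Lemma~\ref{lem:ortho} the tuple $(Y_k)$ is critical. The measurements
$\widehat Z_i$ of Lemma~\ref{lem:realize} therefore realize $\Delta$, and
they have at most $2(N-1)+1$ outcomes.

It remains to prove Bell locality. Take any $\Lambda$, $\omega$ and $u$ as
in \eqref{eq:Lambda}. We show that $\Lambda$ destroys orthogonality within at
least one of the two clusters $(P_{j,k})_k$. Since $Q\geq e/2$, we can fix
$j$ with $\omega(P_j)\geq1/4$. Put
\[
 v(b,y):=\max\{0,\Lambda(P_j-\varepsilon e)(b,y)\},\qquad
 s_y:=\sum_bv(b,y).
\]
The positive matrices $P_j$ and $P_{j,k}$ all dominate $P_j-\varepsilon e$.
Hence $v\leq\Lambda(P_j)$ and $v\leq\Lambda(P_{j,k})$ entrywise for every
$k$, and $0<\omega(P_j)-\varepsilon\leq s_y\leq\omega(P_j)$. The array $v$
need not belong to $W$, but the array
\[
 c(b,y):=\frac{\omega(P_j)-\varepsilon}{s_y}\,v(b,y)
\]
does, and $(1-4\varepsilon)v\leq c\leq v$. It follows that
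$0\leq c\leq\Lambda(P_{j,k})$ for every $k$, and that
\begin{equation} \label{eq:c}
 c\geq(1-4\varepsilon)\Lambda(P_j-\varepsilon e)
 \geq\Lambda(P_j)-5\varepsilon u.
\end{equation}

Let $G$ be the positive family in $W$ consisting of $N-1$ copies of
$\gamma c$ together with
\[
 \gamma(\Lambda(P_{j,k})-c),\qquad\gamma\Lambda(P_{3-j,k})
 \qquad(1\leq k\leq N).
\]
Each $Z_i$ involves at most $N-1$ of the $Y_k$. Assigning a different copy of
$\gamma c$ to each of them shows that $G$ covers the image of $Z_i$ under
$\Lambda$. By \eqref{eq:c} and \eqref{eq:gap},
\begin{align*}
 \tot G=\gamma(\Lambda(T)-c)
 &\leq\gamma\bigl(\Lambda(NQ-P_j)+(2N+5)\varepsilon u\bigr)\\
 &\leq\gamma\Bigl(\frac{3N-1}2+\frac14\Bigr)u=u.
\end{align*}
Lemma~\ref{lem:cover}, applied in $(W,u)$, and Lemma~\ref{lem:bell} now yield
\eqref{eq:lhv}.
\qed

\medskip\noindent
\textit{Proof of Proposition~\ref{prop:lower}.}
We use a standard counting argument based on two results of real algebraic
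geometry, in which $C$ is an absolute constant.
\begin{itemize}
\item If $f$ is a real polynomial of degree at most $4$ on
$\R^m\times\R^q$, then membership in $\{\xi\mid\exists z\colon f(\xi,z)=0\}$
is determined by the signs of at most $2^{Cmq}$ polynomials in $\xi$ of
degree at most $2^{Cq}$ \cite{Renegar}.
\item Any $s$ polynomials of degree at most $D$ on $\R^m$ attain at most
$(CsD)^m$ sign vectors in $\{-,0,+\}^s$ \cite{Warren,PR}.
\end{itemize}

After padding with zero matrices, $n$ measurements on $\C^d$ with at most $k$
outcomes form a point $\xi\in\R^m$, where $m:=nkd^2$. The marginal conditions
for a subfamily $S$ are at most $m$ real linear equations. By
Carath\'eodory's theorem for cones, a compatible subfamily thus has a joint
measurement with at most $m$ non-zero members. There are at most $k^{nm}$
ways to list their labels. For a fixed list, write these members as
$R_t^*R_t$ with complex $d\times d$ matrices $R_t$. Summing squares turns the
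marginal conditions into one equation $f(\xi,z)=0$ of degree at most $4$,
with $q=2d^2m\leq2m^2$ real variables $z$.

The structure realized by $\xi$ is therefore determined by the signs of at
most $2^nk^{nm}2^{Cmq}=2^{O(m^3)}$ polynomials of degree $2^{O(m^2)}$. So at
most $2^{O(m^4)}$ structures are realized. On the other hand, all sets of
size less than $\lfloor n/2\rfloor$, together with an arbitrary collection of
sets of size $\lfloor n/2\rfloor$, form a structure. Hence
$2^n/(n+1)\leq\binom n{\lfloor n/2\rfloor}=O(m^4)$, which is the claim.
\qed

\medskip\noindent
\textit{Proof of Proposition~\ref{prop:23}.}
Put
\[
 a:=\frac19\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 g_1:=\frac9{10}P(0),\quad g_2:=\frac9{10}P(\pi/2),\quad g_3:=\frac1{10}e,
\]
and consider the measurements $((e+a)/2,(e-a)/2)$ and $(g_1,g_2,g_3)$. In any
ordered linear space, a pair of this form is compatible if and only if
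$a=d_1+d_2+d_3$ with $-g_x\leq d_x\leq g_x$, the joint measurement being
$(g_x\pm d_x)/2$. On the qubit, $d_1$ and $d_2$ would be diagonal. Then $d_3$
would have the off-diagonal entry $1/9$ although $\|d_3\|\leq1/10$. So the
pair is incompatible.

Now take $\Lambda$, $\omega$ and $u$ as in \eqref{eq:Lambda}, and fix
$j\in\{1,2\}$ with $\omega(g_j)\geq9/20$. Since
$\frac9{20}\cdot\frac1{36}\geq\frac1{81}$, we have $\pm a\leq g_j/2+e/36$.
Truncating entrywise, we can write $\Lambda(a)=v+w$ with arrays satisfying
$|v|\leq\Lambda(g_j)/2$ and $|w|\leq u/36$. Put
$\tau_y:=\omega(g_j)^{-1}\sum_bw(b,y)$, so that $|\tau_y|\leq5/81$, and define
\begin{align*}
 d_j(b,y)&:=v(b,y)+\tau_y\Lambda(g_j)(b,y),\\
 d_3(b,y)&:=w(b,y)-\tau_y\Lambda(g_j)(b,y),\qquad d_{3-j}:=0.
\end{align*}
These arrays add up to $\Lambda(a)$, and they belong to $W$ because
$\sum_bd_3(b,y)=0$. Moreover $|d_j|\leq\Lambda(g_j)$ and
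$|d_3|\leq(\frac1{36}+\frac1{18})u\leq\Lambda(g_3)$. Thus the images of the
two measurements are compatible in $(W,u)$, and Lemma~\ref{lem:bell} applies.
\qed

\medskip\noindent
\textit{Proof of Theorem~\ref{thm:general}.}
Let $E=A(K)$ and $\eta=1/(N-1)$, and let $(a_{i,x})_x$ $(1\leq i\leq n)$ be
measurements in $E^{**}$ that are incompatible at efficiency $\eta$. By
Lemma~\ref{lem:maximal}(i) there are maximal conical measures $\mu_{i,x}$
with resultants $\eta a_{i,x}$. Put
\[
 \mu_i:=\sum_x\mu_{i,x},\qquad\mu:=\mu_1\vee\dots\vee\mu_n.
\]
By the Riesz decomposition property of the lattice $\cM-\cM$, the $n$
decompositions $\mu=\sum_x\mu_{i,x}+(\mu-\mu_i)$ have a finite common
refinement. The resultants of its members form a positive family in $E^{**}$
that has sum $r(\mu)$ and covers each $(\eta a_{i,x})_x$. By
Lemma~\ref{lem:cover}, $r(\mu)\not\leq e$.

Next we write $\mu=\lambda_1+\dots+\lambda_n$ with
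$0\leq\lambda_i\leq\mu_i$ and $\lambda_i\wedge\lambda_j=0$ for $i\neq j$.
Suppose inductively that $\sigma:=\mu_1\vee\dots\vee\mu_{i-1}$ has been
written in this way. Let $\Pi$ be the projection onto the band generated by
$(\mu_i-\sigma)^+$. Then $\sigma\vee\mu_i=(1-\Pi)\sigma+\Pi\mu_i$, so we
apply $1-\Pi$ to the previous pieces and add the piece $\Pi\mu_i$.

Each $\lambda_i$ is maximal by Lemma~\ref{lem:maximal}(iii), and
$r(\lambda_i)\leq\eta e$. Choose an inclusion-minimal set of indices whose
resultants have a sum that is not below $e$, and relabel it as
$\{1,\dots,L\}$. Then $L\geq N$, and
\begin{equation} \label{eq:minimal}
 \sum_{k=1}^Lr(\lambda_k)\not\leq e,\qquad
 \sum_{k\leq L,\ k\neq l}r(\lambda_k)\leq e\quad(1\leq l\leq L).
\end{equation}
Lemma~\ref{lem:dense} gives a net of tuples $(Y^t_k)_{k=1}^L$ of positive
families in $E$ that satisfy \eqref{eq:proper} and
$\delta_{Y^t_k}\to\lambda_k$ for every $k$.

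We claim that one of these tuples is critical in $E$. Otherwise, for each $t$
some $G^t$ with $\tot G^t\leq e$ covers all the $Y^t_k$. By compactness, a
subnet of $(\delta_{G^t})$ converges to some $\nu\in\cM$ with
$r(\nu)\leq e$. Passing to the limit in \eqref{eq:monotone} gives
$\lambda_k(s)\leq\nu(s)$ for $0\leq s\in\cS$. Hence $\lambda_k\leq\nu$ by
Lemma~\ref{lem:maximal}(ii). Since the $\lambda_k$ are pairwise disjoint,
\[
 \lambda_1+\dots+\lambda_L=\lambda_1\vee\dots\vee\lambda_L\leq\nu.
\]
Taking resultants contradicts \eqref{eq:minimal}. Thus $E$ contains a
critical tuple of length $L\geq N$, and Lemma~\ref{lem:realize} applies.
\qed

\medskip\noindent
\textit{Proof of Theorem~\ref{thm:finite}.}
Let $E=A(K)$ and $d=\dim K$, so that $\dim E=d+1$. The cone $E_+$ is
generated by its extreme rays, and $K$ is affinely isomorphic to a base of
the dual cone. Hence $K$ is a polytope if and only if $E_+$ has finitely many
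extreme rays.

(i)$\implies$(ii).
The norm-one generators of the extreme rays have an accumulation point, which
takes the value $1$ at some $z\in K$. So there are generators
$u_1,u_2,\dots$ of distinct extreme rays with $u_k\leq e$ and
$u_k(z)\geq1/2$. If $n>2/\eta$, then $\eta\sum_{k\leq n}u_k\not\leq e$. By
Lemma~\ref{lem:ortho}, the measurements $(u_k,e-u_k)$ $(k\leq n)$ are
incompatible at efficiency $\eta$.

(ii)$\implies$(iii) follows from Theorem~\ref{thm:general}, as $E^{**}=E$.

(iii)$\implies$(iv).
Realize the structure formed by the proper subsets of a large set.

(iv)$\implies$(i).
Suppose that $E_+$ has finitely many extreme rays, generated by
$u_1,\dots,u_m$. For a measurement $M=(a_x)$ put
\[
 C_M:=\Bigl\{\Bigl(\sum_xt_{x,j}\Bigr)_{j=1}^m \Bigm|
 t_{x,j}\geq0,\ a_x=\sum_jt_{x,j}u_j\text{ for all }x\Bigr\}.
\]
This is a convex subset of the affine space
$\{t\in\R^m\mid\sum_jt_ju_j=e\}$, which has dimension $m-d-1$.

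Finitely many measurements $M_i$ are compatible if and only if the sets
$C_{M_i}$ have a common point. Indeed, expanding the members of a joint
measurement in the $u_j$ produces such a point. Conversely, if $t$ is a
common point with coefficients $t^i_{x,j}$ for $M_i$, then
\[
 h_\alpha:=\sum_{j\colon t_j>0}t_j
 \Bigl(\prod_i\frac{t^i_{\alpha_i,j}}{t_j}\Bigr)u_j
\]
is a joint measurement. By Helly's theorem, a finite family is compatible as
soon as all its subfamilies with at most $m-d$ members are. Hence (iv) fails.
\qed

\begin{remark} \label{rem:cube}
For the cube $K=[0,1]^N$, the functions $z_k$ and $1-z_k$ generate the $2N$
extreme rays of $A(K)_+$. By Lemma~\ref{lem:ortho}, the $N$ measurements
$(z_k,1-z_k)$ are incompatible at efficiency $1/(N-1)$. Here $m-d=N$, so the
cube does not realize the structure of all proper subsets of an
$(N+1)$-point set. That structure has $N+1$ maximal sets, which shows that
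Theorem~\ref{thm:general} is sharp for every $N$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Plavala}
Pl\'avala, M.: All measurements in a probabilistic theory are compatible if
and only if the state space is a simplex.
Phys. Rev. A \textbf{94}, 042108 (2016).
\end{thebibliography}

\end{document}
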